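\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\isig}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\M}{\mathfrak M}
\newcommand{\A}{\mathfrak A}
\newcommand{\Bool}{\mathcal B}
\newcommand{\ib}{{\bar\imath}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Isomorphism types of graded provability algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
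\maketitle

\begin{abstract}
The graded provability algebra of an arithmetical theory is its Lindenbaum algebra together with the operators of $n$-provability. We ask when two theories have isomorphic graded algebras. Let $N\leq\omega$ be the number of operators, and consider theories that contain $\isig N$.

For sound theories given by a reduced Turing-Taylor expansion $\la\alpha_0,\alpha_1,\ldots\ra$, such as the points of Ignatiev's model, we show that the coefficients $\alpha_{n+1}$ with $n<N$ form a complete isomorphism invariant.

For theories that prove a false $\Sigma_1$ sentence, a single ordinal $\leq\varepsilon_0$ is a complete invariant. For these theories we also characterize the recursively enumerable subalgebras.
\end{abstract}

\section{Introduction}

Roberto Magari proposed to regard formal provability as an operator on the Lindenbaum algebra $\mathcal L_T$ of a theory $T$ (\cite{Magari}). Stronger notions of provability supply further operators. If $[n]_T$ stands for provability in $T$ from a true $\Pi_n$ sentence, we obtain for $1\leq N\leq\omega$ the \emph{graded provability algebra}
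\[
\M_N(T)\ :=\ \big(\mathcal L_T,\ \{[n]_T\}_{n<N}\big).
\]
Japaridze found the identities of these algebras (\cite{Japaridze}), and Beklemishev based an ordinal analysis of Peano Arithmetic on them (\cite{Bek04}). One would like to know how much of $T$ survives in the abstract algebra. This is the isomorphism problem: when do we have $\M_N(T)\cong\M_N(S)$?

For $N=1$, Shavrukov proved that the algebras of $\pa$ and $\mathrm{ZF}$ are not isomorphic (\cite{Sh93a}). He gave a sufficient condition for isomorphism, which applies to $\mathrm{ZF}$ and $\mathrm{GB}$ (\cite{Sh97}), and he described the r.e.\ subalgebras (\cite{Sh93b}). Adamsson and Kolmakov sharpened the non-isomorphism theorem, and Kolmakov also separated certain bimodal algebras (see \cite{Kolmakov}). Further questions on provability algebras are collected in \cite{BV}. Our concern is the case $N\geq2$, for which we know of no published classification.

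Our invariants come from Joosten's \emph{Turing-Taylor expansions} (\cite{Joosten}). Over a base theory $R$, consider the Turing progressions
\[
R_n^\alpha\ :=\ R+\{\la n\ra_{R_n^\beta}\top\mid\beta<\alpha\},
\]
where $\la n\ra$ is $\neg[n]\neg$. Joosten's idea is to write a theory as
\[
R_{\vec\alpha}\ :=\ R_0^{\alpha_0}+R_1^{\alpha_1}+R_2^{\alpha_2}+\cdots
\]
in such a way that the terms up to index $m$ account for all its $\Pi_{m+1}$ theorems. We call such expansions \emph{reduced}. They allow us to compare two theories one term at a time.

We shall see that the term of index $0$ can be changed at will, and so can the terms of index above $N$, whereas all other terms can be recovered from the algebra. For reduced expansions of sound theories containing $\isig N$ this gives (Theorem \ref{thm:main})
\[
\M_N(R_{\vec\alpha})\cong\M_N(R_{\vec\beta})\quad\Longleftrightarrow\quad\alpha_{n+1}=\beta_{n+1}\ \mbox{ for all }n<N.
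\]
The main work is the construction of isomorphisms, for which we use a finite game with one round per modality. The same game settles the isomorphism problem for all $\Sigma_1$-unsound extensions of $\isig N$ (Theorem \ref{thm:ill}). It also extends Shavrukov's subalgebra theorem for such theories to graded algebras (Theorem \ref{thm:embed}).

\section{Arithmetical preliminaries}

We fix $N$ with $1\leq N\leq\omega$ and read $\isig\omega$ as $\pa$. Theories are formulated in the language of arithmetic, where we allow symbols for exponentiation and super-exponentiation. Each theory comes with an elementary formula defining its axioms. A statement holds \emph{verifiably} if $\isig1$ proves it.

\emph{Whenever we speak of $\M_N(T)$, we assume that $T$ is consistent and verifiably contains $\isig N$.}

We identify formulas with their G\"odel numbers and write $\Bool(\Sigma_n)$ for the Boolean combinations of $\Sigma_n$ sentences. The formula $[0]_T$ expresses ordinary provability. For $n>0$, the formula $[n]_T\chi$ says that $T\vdash\rho\to\chi$ for some true $\Pi_n$ sentence $\rho$. We write $[n]_T\chi$ with one existential quantifier in front of a $\Pi_n$ matrix, and call a witness for this quantifier an \emph{$n$-proof} of $\chi$. For every $\Sigma_{n+1}$ formula $\sigma(x)$ we verifiably have \emph{$\Sigma_{n+1}$-completeness}: $\sigma(x)\to[n]_T\,\sigma(\dot x)$ (see \cite{Bek05}).

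Let $n<N$. We use the following standard facts (\cite[Chapter I]{HP}). In $\isig N$, bounded $\Sigma_{n+1}$ sets are coded and non-empty $\Pi_n$ sets have least elements. Moreover, any formula built from $\Sigma_n$ formulas by connectives and bounded quantifiers is equivalent to a $\Sigma_{n+1}$ formula. By means of a partial truth definition, any r.e.\ set of true $\Pi_{n+1}$ sentences follows from a single true $\Pi_{n+1}$ sentence.

The truth definition for $\Sigma_{n+1}$ sentences also gives a $\Pi_n$ relation ``$w$ is a witness of $\sigma$''. We write $\sigma\prec\tau$ for ``$\sigma$ has a witness $w$ and $\tau$ has none $\leq w$'', and $\sigma\preceq\tau$ for the same with $<w$. Both are taken in $\Sigma_{n+1}$ form. In $\isig N$, the sentences $\sigma\prec\tau$ and $\tau\preceq\sigma$ exclude each other, and $\sigma\vee\tau$ implies that one of them holds.

The next lemma is a uniform version of the Friedman-Goldfarb-Harrington theorem (see \cite{Visser}). The device of storing a sequence of sentences in one element of the algebra goes back to \cite{Sh93a}. Let $\sigma_k$ be the $\Sigma_{n+1}$ sentence with G\"odel number $k$, or $\bot$ if there is none, and put
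\[
H_k\ :=\ [n]^{k+1}\bot\wedge\neg[n]^k\bot .
\]

\begin{lemma}\label{lem:universal}
Let $T$ contain $\isig N$, let $n<N$, and read $[n]$ as $[n]_T$. There is a sentence $u$ such that for every $k$,
\[
T\vdash\neg[n]^{k+1}\bot\to\big(\sigma_k\leftrightarrow[n](H_k\to u)\big).
\]
\end{lemma}

\begin{proof}
By diagonalization, take a $\Sigma_{n+1}$ formula $\rho(x)$ such that $T\vdash\rho(k)\leftrightarrow\sigma_k\preceq\tau_k$ for every $k$, where $\tau_k:=[n](H_k\to\rho(k))$. We reason in $T$ and assume $\sigma_k\vee\tau_k$. If $\rho(k)$ holds, then so does $\sigma_k$, and $\tau_k$ follows by $\Sigma_{n+1}$-completeness. Otherwise $\tau_k\prec\sigma_k$. Then $\tau_k$ holds, and $\Sigma_{n+1}$-completeness gives $[n]\neg\rho(k)$. Hence $[n]\neg H_k$, and L\"ob's axiom yields $[n]^{k+1}\bot$. Thus $\neg[n]^{k+1}\bot$ implies $\sigma_k\leftrightarrow\tau_k$.

Now let $B(y)$ say that $[n]^y\bot$ is a true $\Sigma_{n+1}$ sentence, and put
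\[
u\ :=\ \exists x\,\big(B(x+1)\wedge\forall y{\leq}x\,\neg B(y)\wedge\rho(x)\big).
\]
Then $T\vdash H_k\to(u\leftrightarrow\rho(k))$, so that $\tau_k$ is equivalent to $[n](H_k\to u)$.
\end{proof}

\section{Modal preliminaries}

\subsection{Worms and heights}

Modal formulas are built from $\top$, $\bot$ and variables $x_0,x_1,\ldots$ by connectives and the modalities $[n]$ for $n<N$. The logic $\glp_N$ has the axioms and rules of the G\"odel-L\"ob logic $\mathsf{GL}$ for each $[n]$, together with
\[
[k]\phi\to[n]\phi\qquad\mbox{and}\qquad\la k\ra\phi\to[n]\la k\ra\phi\qquad(k<n).
\]
A \emph{$\glp_N$-algebra} is a Boolean algebra with operators in which all theorems of $\glp_N$ have value $1$. We always assume $0\neq1$. Each $\M_N(T)$ is a $\glp_N$-algebra.

A \emph{worm} is a formula $\la n_1\ra\cdots\la n_k\ra\top$ with all $n_j<N$. Put $A<B$ if $\glp_N\vdash B\to\la0\ra A$. Up to provable equivalence, worms are closed under conjunction and are well-ordered by $<$ (\cite{Bek04,Bek05}). The order type is $\lambda_N$, where $\lambda_1=\omega$, $\lambda_{k+1}=\omega^{\lambda_k}$ and $\lambda_\omega=\varepsilon_0$.

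If a worm has value $0$ in an algebra, then so do all larger worms.

\begin{definition}
The \emph{height} of a $\glp_N$-algebra is the order type of the set of worms that are non-zero in it. The height of a theory $T$ is that of $\M_N(T)$.
\end{definition}

Sound theories have height $\lambda_N$. To each height we attach a number $h$ and a closed formula $\eta$. For height $\lambda_N$ we take $h:=0$ and $\eta:=\top$. Otherwise we fix a least vanishing worm $\la h\ra\la n_1\ra\cdots\la n_k\ra\top$ and take $\eta:=[n_1]\cdots[n_k]\bot$. In both cases $[h]\eta=1$ in every algebra of that height.

The following lemma is what we need from the minimality of this worm. Its proof combines the usual counting argument for local reflection with Beklemishev's fundamental sequences for worms (see \cite{Bek05}).

\begin{lemma}\label{lem:height}
Let $\A$ be a $\glp_N$-algebra, with $h$ and $\eta$ as above. Let $X\subseteq\A$ be finite and put $\Fail_n:=\bigvee_{a\in X}([n]a\wedge\neg a)$. For every $m<N$,
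\[
\bigvee_{n<h}\Fail_n\ \vee\ \Big(\eta\wedge\bigvee_{n\leq m}\Fail_n\Big)\ \neq\ 1 .
\]
\end{lemma}

\begin{proof}
Note that $\Fail_k\leq\Fail_n$ for $k\leq n$. Given $b\in\A$ and $n<N$, put $Q_0:=b$ and $Q_{j+1}:=b\wedge\la n\ra Q_j$. Then
\begin{equation}\label{eq:count}
b\leq\Fail_n\quad\Longrightarrow\quad Q_{|X|}=0 .
\end{equation}
Indeed, in a transitive Kripke model $Q_{|X|}$ demands a chain of $|X|+1$ worlds satisfying $b$, while each $[n]a\wedge\neg a$ holds at no more than one world of a chain. So \eqref{eq:count} follows from the completeness of $\mathsf{GL}$.

Suppose that the displayed element is $1$. If no worm vanishes, then \eqref{eq:count} with $b=1$ and $n=m$ gives a contradiction. So let $A=\la h\ra A'$ be the least vanishing worm. As $A'=\neg\eta$, we have $A'\leq\bigvee_{n<h}\Fail_n$. If $h=0$, this says that $A'=0$, although $A'<A$.

If $h>0$, we apply \eqref{eq:count} with $b=A'$ and $n=h-1$. In $\glp_N$, the formula $A\wedge\la n\ra Q_j$ implies $\la h\ra Q_{j+1}$. By induction, $A$ implies every $\la n\ra Q_j$. Thus $Q_{|X|}$ is equivalent to a vanishing worm below $A$, again a contradiction.
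\end{proof}

\subsection{Who was wrong first?}

We now describe a game for two players, $0$ and $1$. The opponent of $j$ is $\jb$. The players claim that certain formulas are provable, and whoever owns the first false formula loses. Games in which both sides enumerate sets were introduced by Lachlan (\cite{Lachlan}).

Fix $h$ and $\eta$, and assign each variable to one of the players. An \emph{entry} is a triple $(n,\phi,c)$ of a \emph{level} $n<N$, a modal formula $\phi$ and an \emph{owner} $c\in\{0,1,*\}$. An \emph{opening} is a finite sequence $L$ of entries of level $0$ with owners in $\{0,1\}$. Let $F(L)$ be the set of subformulas of $[h]\eta$ and of the formulas in $L$. The \emph{depth} of a formula is the least number exceeding all indices of modalities and variables in it. Let $d(L)$ be the largest depth of a member of $F(L)$.

\begin{definition}
A \emph{position} of the game with opening $L$ consists of a \emph{round} $n\leq d(L)$, a sequence of entries called the \emph{record}, and truth values for $x_0,\ldots,x_{n-1}$. The game starts in round $0$ with record $L$. At the start of round $h$, also when $h=0$, the \emph{neutral entry} $(h,\eta,*)$ is appended. From a position $P$ in round $n<d(L)$ there are two kinds of steps.
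\begin{enumerate}
\item Player $j$ may \emph{assert} $\psi$, that is, append $(n,\psi,j)$. This requires that $[n]\psi\in F(L)$ and that the record has no entry $(n,\psi,c)$ yet.
\item The round may be \emph{closed} with a truth value $b$ for $x_n$. The resulting position in round $n+1$ is denoted by $P^b$.
\end{enumerate}
Positions in round $d(L)$ are \emph{final}.
\end{definition}

In a position, $[k]\psi$ counts as true iff the record has an entry $(k,\psi,c)$. From round $n$ on, this gives each formula of depth at most $n$ a truth value that no longer changes. In a final position, the \emph{payoff} for $j$ is $-1$ if the first entry with a false formula is owned by $j$, and $1$ if it is owned by $\jb$. The payoff is $0$ if this entry is neutral or does not exist.

Plays have bounded length, so we can define values by backward recursion. For final $P$, both $U_j(P)$ and $W_j(P)$ are the payoff for $j$. For non-final $P$ in round $n$, we put
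\begin{align*}
C_j(P)&:=\max\nolimits_b W_j(P^b)\ \mbox{ if $j$ owns $x_n$,\quad and }\min\nolimits_b W_j(P^b)\ \mbox{ otherwise};\\
U_j(P)&:=\min\big(\{C_j(P)\}\cup\{W_j(Q)\mid P<_\jb Q\}\big);\\
W_j(P)&:=\max\{U_j(Q)\mid P\leq_j Q\}.
\end{align*}
Here $P\leq_jQ$ means that $Q$ arises from $P$ by zero or more assertions of $j$, and $P<_jQ$ that it arises by at least one.

The \emph{canonical strategy} of $j$ is as follows. At the start of each round, and after each assertion of $\jb$, player $j$ moves to the least $Q$ that attains the maximum in $W_j$. The opponent decides when the round closes. If $j$ owns $x_n$, then $j$ picks the least $b$ that attains $C_j$. By the definitions, under this strategy $W_j$ does not decrease from the start of one round to the start of the next.

\begin{lemma}\label{lem:det}
For every position $P$ we have $W_0(P)+W_1(P)\geq0$.
\end{lemma}

\begin{proof}
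We use backward induction, final positions being clear. Let $W_j(P)=-c$. Among the $Q$ with $P\leq_\jb Q$ and $W_j(Q)\leq-c$, choose one with a longest record. Then $U_j(Q)\leq-c$, and by the choice of $Q$ this forces $C_j(Q)\leq-c$. The induction hypothesis for $Q^0$ and $Q^1$ gives $C_\jb(Q)\geq c$.

If $Q<_jQ'$, then $W_j(Q')\leq W_j(Q)\leq-c$, whence $W_\jb(Q')\geq c$ by the induction hypothesis. Therefore $W_\jb(P)\geq U_\jb(Q)\geq c$.
\end{proof}

We write $W_j(L)$ for the value of the initial position, and call $L$ \emph{safe for $j$} if $W_j(L)\geq0$. The empty opening is safe for both players, since one who asserts nothing cannot lose. All these notions are primitive recursive, and the above facts hold verifiably.

\section{Two ways to obtain an isomorphism}

\subsection{True $\Pi_1$ sentences can be absorbed}\label{sec:absorb}

In this subsection, $T_0$ and $T_1$ are theories of the same height, which determines $h$ and $\eta$. Moreover, $\pi$ is a true $\Pi_1$ sentence such that, verifiably, $T_0+\pi$ and $T_1+\pi$ have the same theorems. These two extensions may be inconsistent. We write $[n]_i$ for $[n]_{T_i}$.

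Assign $x_n$ to player $n\bmod2$. Fix a primitive recursive sequence of sentences $\xi_n\in\Sigma_{n+1}$ in which every sentence occurs, up to logical equivalence, both with an even and with an odd index.

We shall define translations $f_0,f_1$ of modal formulas into arithmetic so that $f_0(\phi)\mapsto f_1(\phi)$ is an isomorphism. The alternation of variables is that of Pour-El and Kripke (\cite{PK}). The use of a process that reacts to proofs about itself is due to Solovay (\cite{Solovay}), and Japaridze iterated it along the arithmetical hierarchy (\cite{Japaridze}).

The idea is that, inside $T_i$, player $i$ asserts only what $T_i$ really proves. If the other player is never the first to be wrong, then that player's assertions become provable as well. The definition takes three steps, in which we refer to $f_0$ and $f_1$ in advance.

\medskip\noindent\emph{The openings.}
Let $L_0$ be empty. If $t$ codes a triple $(i,\phi,p)$ where $p$ is a $T_i$-proof of $f_i(\phi)$, then $L_{t+1}$ is $L_t$ followed by $(0,\phi,i)$. Otherwise $L_{t+1}:=L_t$.

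Call $t$ \emph{critical} if $\pi$ has a counterexample $\leq t$ or $L_t$ is unsafe for some player. The $\Sigma_1$ sentence $\Split$ says that there is a critical number. If $s$ is the least one, we put $O_i:=L_s$ if $L_s$ is safe for $\ib$, and $O_i:=L_{s-1}$ otherwise. Verifiably, $\neg\Split$ implies $\pi$, and $\Split$ implies that $O_i$ is safe for $\ib$.

\medskip\noindent\emph{The plays.}
Assuming $\Split$, we define the \emph{$i$-th play} of the game with opening $O_i$. Player $\ib$ follows the canonical strategy. In round $n$, list the formulas $\psi$ such that
\[
[n]\psi\in F(O_i)\quad\mbox{and}\quad[n]_if_i(\psi).
\]
The list is ordered by the least $n$-proofs of the $f_i(\psi)$, with ties broken by G\"odel numbers. Player $i$ asserts these formulas one at a time, skipping those that already have an entry of level $n$. Then the round is closed. If $i$ owns $x_n$, it receives the truth value of $\xi_n$.

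Let $P^i_n$ be the position at the start of round $n$, or the final position if the play has ended earlier. For each $n$ separately, the instructions translate into an arithmetical formula defining $P^i_n$, and $\isig N+\Split$ proves that $P^i_n$ exists and is unique. Indeed, the list for a round $k<N$ exists by $\isig{k+1}$, and the lists for rounds $k\geq N$ are empty. We never need a single formula for all $n$.

\medskip\noindent\emph{The translations.}
Each $f_i$ commutes with the connectives. If $i$ owns $x_n$, then $f_i(x_n):=\xi_n$. Otherwise,
\[
f_i(x_n)\ :=\ (\neg\Split\wedge\xi_n)\vee(\Split\wedge\mbox{``$x_n$ is true in $P^i_{n+1}$''}).
\]
Finally,
\begin{align*}
f_i([n]\psi)\ :=\ [n]_if_i(\psi)\ &\vee\ \big(\neg\Split\wedge[n]_\ib f_\ib(\psi)\big)\\
&\vee\ \big(\Split\wedge\mbox{``$P^i_{n+1}$ has an entry $(n,\psi,c)$''}\big).
\end{align*}

The circularity is removed in the usual way. Write all the above formulas with an arbitrary $\Sigma_1$ formula $E$ in place of the graph of $(i,\phi)\mapsto f_i(\phi)$. The resulting translation is primitive recursive in $E$, $i$ and $\phi$. By the diagonal lemma we can choose $E$ so that it verifiably defines this very translation.

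For $n<N$, let $\Rec^i_n(r)$ say that $\Split$ holds and that $r$ is an initial segment of the record of $P^i_{n+1}$ whose entries have level at most $n$.

\begin{lemma}\label{lem:complexity}
In $\isig N$, the formula $\Rec^i_n(r)$ is equivalent to a $\Sigma_{n+1}$ formula.
\end{lemma}

\begin{proof}
The formula holds iff there are a number $s$, lists and truth values for the rounds $k<n$, and a bound $w$, with the following three properties. First, $s$ is the least critical number. Second, the lists are the correct ones, their members have $k$-proofs below $w$, and the truth values are those of the $\xi_k$. Third, $r$ is an initial segment of the record obtained from these data when, in round $n$, only the formulas with an $n$-proof below $w$ are listed and the round is left open. Apart from primitive recursive conditions, these properties are built from $\Sigma_n$ formulas by connectives and bounded quantifiers.
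\end{proof}

\begin{lemma}\label{lem:basic}
Verifiably, for every $d$ and every $\phi$ of depth at most $d$, the theory $\isig N$ proves:
\begin{enumerate}
\item\label{it:a} $\neg\Split\to(f_0(\phi)\leftrightarrow f_1(\phi))$;
\item\label{it:b} $\Split\wedge\phi\in F(O_i)\to(f_i(\phi)\leftrightarrow\mbox{``$\phi$ is true in $P^i_d$''})$;
\item\label{it:c} $\Split\to W_\ib(P^i_d)\geq W_\ib(O_i)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first two items it suffices to treat variables and boxed formulas. Under $\neg\Split$, both translations of $x_n$ reduce to $\xi_n$, and both translations of $[n]\psi$ reduce to $[n]_0f_0(\psi)\vee[n]_1f_1(\psi)$.

Assume $\Split$. The claim for variables holds by definition. If $[n]\psi\in F(O_i)$ and $[n]_if_i(\psi)$, then $\psi$ is listed in round $n$, so there is an entry $(n,\psi,c)$. Hence $f_i([n]\psi)$ reduces to its last disjunct. Item \ref{it:c} holds because $\ib$ follows the canonical strategy.

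These derivations repeat one schematic argument for each round below $d$. They depend primitive recursively on $d$ and $\phi$, and $\isig1$ verifies this construction.
\end{proof}

\begin{lemma}\label{lem:blame}
Let $n<N$. Verifiably, for every sequence $r$ of entries,
\[
\isig N\ \vdash\ \Rec^i_n(r)\wedge\bigwedge_{(k,\phi,c)\in r,\ c\neq\ib}f_i(\phi)\ \to\bigwedge_{(k,\phi,c)\in r}f_i(\phi).
\]
\end{lemma}

\begin{proof}
Let $d>n$ bound the depths of the formulas in $r$, and reason in $\isig N$. Suppose that the implication fails. By Lemma \ref{lem:basic}.\ref{it:b}, the first entry of $r$ that is false in $P^i_d$ is owned by $\ib$. It is then the first false entry of every final position reachable from $P^i_d$. So $W_\ib(P^i_d)=-1$, contrary to Lemma \ref{lem:basic}.\ref{it:c}.
\end{proof}

\begin{lemma}\label{lem:common}
Verifiably, if no number $\leq t$ is critical and $\psi$ occurs in $L_t$, then $T_i\vdash f_i(\psi)$ for both $i$.
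\end{lemma}

\begin{proof}
By $\Sigma_1$-completeness, $T_i$ proves that no number $\leq t$ is critical. Hence it proves $\Split\to\Rec^i_0(L_t)$. It also proves $f_i(\phi)$ for each entry $(0,\phi,i)$ of $L_t$. So we may assume that $\psi$ is owned by $\ib$, and Lemma \ref{lem:blame} gives $T_i\vdash\Split\to f_i(\psi)$.

Since $T_\ib\vdash f_\ib(\psi)$, we have $T_i\vdash\pi\to f_\ib(\psi)$. By Lemma \ref{lem:basic}.\ref{it:a} we also get $T_i\vdash\neg\Split\to f_i(\psi)$.
\end{proof}

We can now show that the translations respect the modalities.

\begin{lemma}\label{lem:box}
For all $n<N$ and all $\psi$, we have $T_i\vdash f_i([n]\psi)\leftrightarrow[n]_if_i(\psi)$.
\end{lemma}

\begin{proof}
The direction from right to left holds by definition. Applying it repeatedly, we see that $\eta$, read with the operators of $T_i$, provably implies $f_i(\eta)$. As $T_i\vdash[h]_i\eta$, we obtain
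\begin{equation}\label{eq:neutral}
T_i\vdash[h]_if_i(\eta).
\end{equation}
For the other direction we reason in $T_i$ and consider the two remaining disjuncts of $f_i([n]\psi)$.

Suppose that $\Split$ holds and that $P^i_{n+1}$ has an entry $(n,\psi,c)$. Let $r$ be the part of the record up to and including this entry. Then $\Rec^i_n(r)$, whence $[n]_i\Rec^i_n(\dot r)$ by Lemma \ref{lem:complexity}. For each entry $(k,\phi,c')$ of $r$ with $c'\neq\ib$ we have $[k]_if_i(\phi)$, by construction or by \eqref{eq:neutral}, and so $[n]_if_i(\phi)$. By $\Sigma_{n+1}$-induction, the conjunction of these $f_i(\phi)$ is $n$-provable. Lemma \ref{lem:blame} now gives $[n]_if_i(\psi)$.

Suppose that $\neg\Split$ and $[n]_\ib f_\ib(\psi)$. If $n=0$, then $\psi$ occurs in some $L_t$ and Lemma \ref{lem:common} applies. If $n>0$, the assumption on $\pi$ gives $[n]_i(\pi\to f_\ib(\psi))$. Also $[n]_i\neg\Split$, since $\neg\Split$ is a true $\Pi_1$ sentence. By Lemma \ref{lem:basic}.\ref{it:a} we conclude $[n]_if_i(\psi)$.
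\end{proof}

\begin{lemma}\label{lem:safe}
Suppose that, in the standard model, no number below $s$ is critical. Then $L_s$ is safe for each player $i$.
\end{lemma}

\begin{proof}
Suppose $W_i(L_s)=-1$. Then $s$ is the least critical number, and $W_\ib(L_s)=1$ by Lemma \ref{lem:det}. So $T_i$ proves $\Split$ and $O_i=L_s$. Put $d:=d(L_s)$ and reason in $T_i$.

The position $P^i_d$ is final. By Lemma \ref{lem:basic}, its record has a first entry $(n,\phi,c)$ with $\neg f_i(\phi)$, and $c=i$. This entry is not in $L_s$, because the entries of $L_s$ owned by $i$ translate to theorems of $T_i$. So it was asserted in round $n$, and $[n]_if_i(\phi)$ holds. If $n\geq h$, it comes after the neutral entry. In that case $f_i(\eta)$ holds, which is equivalent to $\eta$ by Lemma \ref{lem:box}.

This contradicts Lemma \ref{lem:height} for $\M_N(T_i)$ and $X=\{f_i(\phi)\mid\phi\in F(L_s)\}$.
\end{proof}

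\begin{theorem}\label{thm:absorb}
Let $T_0$ and $T_1$ have the same height. Let $\pi$ be a true $\Pi_1$ sentence such that, verifiably, $T_0+\pi$ and $T_1+\pi$ have the same theorems. Then $\M_N(T_0)$ and $\M_N(T_1)$ are recursively isomorphic.
\end{theorem}

\begin{proof}
Since $\pi$ is true, Lemma \ref{lem:safe} shows that no standard number is critical. By Lemma \ref{lem:common},
\[
T_0\vdash f_0(\phi)\quad\Longleftrightarrow\quad T_1\vdash f_1(\phi).
\]
Up to equivalence, every sentence is in the range of both $f_i$. So $f_0(\phi)\mapsto f_1(\phi)$ is a recursive isomorphism of Boolean algebras. It commutes with each $[n]$ by Lemma \ref{lem:box}.
\end{proof}

\subsection{Theorems of high complexity can be ignored}

Our second construction is simpler. For $N=1$ the statement is essentially Shavrukov's theorem from \cite{Sh97}.

\begin{proposition}\label{prop:high}
Let $N$ be finite. If $T_0$ and $T_1$ verifiably have the same $\Bool(\Sigma_N)$ theorems, then $\M_N(T_0)$ and $\M_N(T_1)$ are recursively isomorphic.
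\end{proposition}

\begin{proof}
We now use propositional formulas in the variables $x_k$, with all $\Sigma_N$ sentences as constants. The translation $f_i$ fixes the constants and commutes with the connectives. As before, $f_i(x_k):=\xi_k$ if $i$ owns $x_k$, and the lists $L_t$ are defined from $f_0,f_1$ by self-reference.

Let $v$ be a string of truth values for $x_0,\ldots,x_{k-1}$. Give the constants in $L_t$ their actual truth values, which form a coded set in $\isig N$. Let the remaining variables be chosen in order by their owners, and let the owner of the first false entry of $L_t$ lose. Write $\val_j(t,v)\in\{-1,0,1\}$ for the minimax value of this game for $j$. Then $\val_0=-\val_1$, and a non-zero value persists when $t$ increases.

It follows that no $t,t'$ satisfy both
\[
\val_j(t,v1)>\val_j(t,v0)\qquad\mbox{and}\qquad\val_j(t',v0)>\val_j(t',v1).
\]
Indeed, at the smaller of $t$ and $t'$, either the better move has value $1$ or the worse move has value $-1$, and this persists.

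If $\ib$ owns $x_k$, let $f_i(x_k)$ say that $\exists t\ \val_\ib(t,v1)>\val_\ib(t,v0)$, where $v$ is the string of truth values of $f_i(x_0),\ldots,f_i(x_{k-1})$. By the above, this choice is optimal for all $t$ at once. So, verifiably, for every $t$ the theory $\isig N$ proves:
\begin{equation}\label{eq:opt}
\mbox{under $f_i$, the payoff of $L_t$ for $\ib$ is at least $\val_\ib(t,\emptyset)$.}
\end{equation}

We argue in $\isig1$ and fix $t$. Since $T_i$ proves the translations of the entries owned by $i$, it proves $\val_\ib(t,\emptyset)\leq0$ by \eqref{eq:opt}. This statement is provably equivalent to a Boolean combination of the constants in $L_t$, so $T_\ib$ proves it too. Hence both theories prove that both values are $0$. By \eqref{eq:opt} again, $T_i$ proves the translations of all entries of $L_t$.

Thus, verifiably, $T_0\vdash f_0(\phi)$ iff $T_1\vdash f_1(\phi)$ for all $\phi$. This gives a Boolean isomorphism that fixes all $\Sigma_N$ sentences. Let $n<N$. Applying the equivalence to the formulas $\rho\to\phi$ with $\rho\in\Pi_n$, we get
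\[
\isig1\vdash[n]_0f_0(\phi)\leftrightarrow[n]_1f_1(\phi).
\]
The left side is $\Sigma_N$ and hence fixed, so the isomorphism commutes with $[n]$.
\end{proof}

\section{Turing-Taylor expansions and isomorphism types}

\subsection{Each isomorphism is the identity modulo true sentences}

We turn to what an isomorphism must preserve. Here we do not assume that it is recursive. We write $e(\chi)$ for any sentence representing the image of the class of $\chi$.

\begin{theorem}\label{thm:rigid}
Let $T_0$ and $T_1$ be sound and let $e:\M_N(T_0)\to\M_N(T_1)$ be an isomorphism. For every $n<N$ there is a true $\Pi_{n+1}$ sentence $\pi_n$ such that
\[
T_1+\pi_n\vdash e(\theta)\leftrightarrow\theta\qquad\mbox{for all }\theta\in\Bool(\Sigma_{n+1}).
\]
\end{theorem}

\begin{proof}
We use induction on $n$, for $e$ and $e^{-1}$ simultaneously. Put
\[
S_i\ :=\ T_i+\{\neg[n]_i^k\bot\mid k<\omega\}.
\]
These theories are sound, and $e$ induces an isomorphism between their Lindenbaum algebras. Take $u$ from Lemma \ref{lem:universal} for $T_0$, and put $g(\sigma_k):=[n]_1(H_k\to e(u))$, with $H_k$ read over $T_1$. Then $g$ is a primitive recursive map on $\Sigma_{n+1}$ sentences, and $S_1\vdash e(\sigma)\leftrightarrow g(\sigma)$. In the same way we obtain $g'$ with $S_0\vdash e^{-1}(\sigma)\leftrightarrow g'(\sigma)$.

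First we check that $\sigma$ is true iff $g(\sigma)$ is. Let $\sigma$ be true. If $n=0$, then $\sigma$ is provable, and so is $e(\sigma)$. If $n>0$, then $\sigma$ follows from a true $\Pi_n$ sentence $\rho$, and $e(\rho)$ is true by the induction hypothesis. In both cases $e(\sigma)$ is true, and hence so is $g(\sigma)$. Conversely, if $g(\sigma)$ is true, then by symmetry so is $e^{-1}(g(\sigma))$, which is equivalent to $\sigma$ in $S_0$.

Given $\sigma\in\Sigma_{n+1}$, the diagonal lemma effectively yields $\beta\in\Sigma_{n+1}$ with
\[
\isig N\vdash\beta\leftrightarrow\sigma\prec g(\beta).
\]
Put $\nu:=g(\beta)\preceq\sigma$. If $\nu$ were true, then $g(\beta)$ and hence $\beta$ would be true, but $\beta$ and $\nu$ exclude each other. So $\nu$ is false, and therefore $\mu(\sigma):=\nu\vee g(\nu)$ is a false $\Sigma_{n+1}$ sentence.

Now $\isig N$ proves $\sigma\to\beta\vee\nu$ and $g(\beta)\to\sigma\vee\nu$. We apply $e$ to the first implication and combine the result with the second:
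\begin{equation}\label{eq:down}
S_1\vdash g(\sigma)\to\sigma\vee\mu(\sigma).
\end{equation}
By symmetry, $S_0\vdash g'(\sigma)\to\sigma\vee\mu'(\sigma)$ for a false $\Sigma_{n+1}$ sentence $\mu'(\sigma)$ that is computable from $\sigma$. Applying $e$ gives
\begin{equation}\label{eq:up}
S_1\vdash\sigma\to g(\sigma)\vee g(\mu'(\sigma)).
\end{equation}
The sentences $\neg\mu(\sigma)$, $\neg g(\mu'(\sigma))$ and $\neg[n]_1^k\bot$ form an r.e.\ set of true $\Pi_{n+1}$ sentences. Let $\pi_n$ be a true $\Pi_{n+1}$ sentence that implies them all. By \eqref{eq:down} and \eqref{eq:up}, we have $T_1+\pi_n\vdash e(\sigma)\leftrightarrow\sigma$ for all $\sigma\in\Sigma_{n+1}$. This extends to Boolean combinations.
\end{proof}

\subsection{Each modality determines exactly one coefficient}

Let $R$ be a sound theory containing $\ea^+$, that is, elementary arithmetic with super-exponentiation. Fix an elementary well-ordering that is provably linear in $\ea^+$, and form the progressions $R^\alpha_n$ along it with their standard presentations (\cite{Bek03}). Each $R_n^\alpha$ is sound and is axiomatized over $R$ by $\Pi_{n+1}$ sentences. We consider eventually constant sequences $\vec\alpha$, so that $R_{\vec\alpha}=\bigcup_nR_n^{\alpha_n}$ has an evident presentation too.

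\begin{definition}
The sequence $\vec\alpha$ is \emph{reduced} if for each $m$, verifiably, all $\Pi_{m+1}$ theorems of $R_{\vec\alpha}$ are provable in $\bigcup_{n\leq m}R_n^{\alpha_n}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\vec\alpha$ and $\vec\beta$ be reduced, and let $R_{\vec\alpha}$ and $R_{\vec\beta}$ verifiably contain $\isig N$. The following are equivalent.
\begin{enumerate}
\item\label{it:iso} $\M_N(R_{\vec\alpha})$ and $\M_N(R_{\vec\beta})$ are isomorphic.
\item\label{it:rec} $\M_N(R_{\vec\alpha})$ and $\M_N(R_{\vec\beta})$ are recursively isomorphic.
\item\label{it:coef} $\alpha_{n+1}=\beta_{n+1}$ for all $n<N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $U:=R_{\vec\alpha}$ and $V:=R_{\vec\beta}$. The implication from \ref{it:rec} to \ref{it:iso} is trivial.

Assume \ref{it:coef}. Let the $\Pi_1$ sentence $\pi$ say that all axioms added to $R$ in $R_0^{\alpha_0}$ and $R_0^{\beta_0}$ are true. The theories $U$ and $U+\pi$ are sound and so have the same height. By Theorem \ref{thm:absorb}, their algebras are recursively isomorphic. The same goes for $V$ and $V+\pi$.

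If $N=\omega$, then $U+\pi$ and $V+\pi$ verifiably coincide and we are done. Let $N$ be finite and reason in $\isig1$. Suppose $U+\pi\vdash\theta$ with $\theta\in\Bool(\Sigma_N)$. The sentence $\pi\to\theta$ is equivalent to a $\Pi_{N+1}$ sentence, so it is provable in $\bigcup_{n\leq N}R_n^{\alpha_n}$. This theory is contained in $V+\pi$, whence $V+\pi\vdash\theta$. The converse is symmetric. So Proposition \ref{prop:high} applies to $U+\pi$ and $V+\pi$, and \ref{it:rec} follows.

Now assume \ref{it:iso} and suppose that, say, $\alpha_{n+1}<\beta_{n+1}$ with $n<N$. Put $S:=R_{n+1}^{\alpha_{n+1}}$. By Theorem \ref{thm:rigid} there is a true $\Pi_{n+1}$ sentence $\pi_n$ such that $U+\pi_n$ proves all $\Bool(\Sigma_{n+1})$ theorems of $V$. Choose a true $\Pi_{n+1}$ sentence $\rho$ such that $R+\rho$ proves $\pi_n$ and contains $R_k^{\alpha_k}$ for all $k\leq n$.

Since $V\vdash\la n+1\ra_S\top$, the theory $V$ proves the $\Bool(\Sigma_{n+1})$ sentence
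\[
\rho\to\la0\ra_S\,\rho .
\]
So $U+\pi_n$ proves it, and as $\rho$ implies $\pi_n$, so does $U$. Because $\vec\alpha$ is reduced, the sentence is provable in $\bigcup_{k\leq n+1}R_k^{\alpha_k}$, which is contained in $S+\rho$. Thus the sound theory $S+\rho$ proves its own consistency, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\subsection{Ignatiev's model as a map of isomorphism types}

The points of Ignatiev's model (\cite{Ignatiev}) are the sequences $\vec\alpha$ of ordinals below $\varepsilon_0$ with $\alpha_{n+1}\leq\ell(\alpha_n)$, where $\ell(\gamma+\omega^\delta)=\delta$ and $\ell(0)=0$. Take $R=\ea^+$. Joosten proved that each such sequence is reduced, and that $\alpha_n$ is the $\Pi_{n+1}$ ordinal of $R_{\vec\alpha}$ (\cite[Section 5.4]{Joosten}; see also \cite{Bek18}). The underlying conservation results are Schmerl's (\cite{Schmerl}). They are not tied to $\varepsilon_0$, which is why we allowed other well-orderings above.

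For finite $N$, the theory $\isig N$ is equivalent to $\ea^++\la N+1\ra_{\ea^+}\top$ (see \cite{Bek05}). Hence it is contained in $R_{\vec\alpha}$ as soon as $\alpha_{N+1}>0$.

\begin{corollary}
Let $N$ be finite and let $\vec\alpha,\vec\beta$ be points of Ignatiev's model with $\alpha_{N+1},\beta_{N+1}>0$. The corresponding theories have isomorphic algebras $\M_N$ iff they have the same $\Pi_2,\ldots,\Pi_{N+1}$ ordinals.
\end{corollary}

\begin{example}
For every finite $N$ there are sub-theories $U,V$ of $\pa$ with $\M_N(U)\cong\M_N(V)$ and $\M_{N+1}(U)\not\cong\M_{N+1}(V)$.
\end{example}

\begin{proof}
Let $\alpha_{N+1}=\omega$, $\beta_{N+1}=\omega\cdot2$ and $\alpha_{N+2}=\beta_{N+2}=1$, with all later coefficients $0$. For $k\leq N$ put $\alpha_k=\beta_k=\omega^{\beta_{k+1}}$. Both sequences are points of Ignatiev's model, and the corollary applies to both $N$ and $N+1$.
\end{proof}

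Thus each new modality separates theories that the earlier ones could not. The $\Pi_1$ ordinal, on the other hand, escapes all of them together. For instance, Theorem \ref{thm:absorb} gives $\M_\omega(\pa)\cong\M_\omega(\pa+\pi)$ for every true $\Pi_1$ sentence $\pi$.

\section{Theories that prove a false $\Sigma_1$ sentence}

\subsection{Each height corresponds to a unique isomorphism type}

A $\Sigma_1$-unsound theory refutes a true $\Pi_1$ sentence. For two such theories, the only hypothesis of Theorem \ref{thm:absorb} that remains is the one on heights.

\begin{theorem}\label{thm:ill}
Let $T$ be $\Sigma_1$-unsound. Then $\M_N(T)\cong\M_N(S)$ iff $S$ is $\Sigma_1$-unsound and has the same height as $T$. In that case the algebras are recursively isomorphic. Every ordinal $\alpha$ with $1\leq\alpha\leq\lambda_N$ is the height of a $\Sigma_1$-unsound finite extension of $\isig N$.
\end{theorem}

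\begin{proof}
Height is clearly invariant. By the Friedman-Goldfarb-Harrington theorem, for each $\Sigma_1$ sentence $\sigma$ there is a $\chi$ such that, verifiably, $[0]_T\chi\leftrightarrow\sigma\vee[0]_T\bot$. So a consistent theory is $\Sigma_1$-unsound iff its algebra has an element $a\neq1$ with $[0]a=1$. This property is invariant too.

Conversely, let $T$ and $S$ prove the false $\Sigma_1$ sentences $\sigma$ and $\tau$ respectively. With $\pi:=\neg\sigma\wedge\neg\tau$, both $T+\pi$ and $S+\pi$ are verifiably inconsistent. If the heights agree, Theorem \ref{thm:absorb} applies.

For the last claim we read the modalities over $\isig N$. Let $Z$ be $\isig N$ together with all worms, and let $\sigma$ be the false sentence saying that $Z$ is inconsistent. Then $Z+\sigma$ is consistent. If $\isig N\vdash\chi\to[0]\chi$, then $\isig N+\chi$ proves that its own operators agree with those of $\isig N$. In particular, $\isig N+\sigma$ has height $\lambda_N$.

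Given a worm $A\neq\top$, take $\chi:=\sigma\wedge\neg A\wedge[0]\neg A$. Then $\isig N+\chi$ refutes $A$. Suppose that it refutes a worm $B<A$. Then $\sigma\wedge B$ implies $A\vee\la0\ra A$, hence $\la0\ra B$, and hence $\la0\ra(\sigma\wedge B)$. By L\"ob's theorem, $\isig N$ refutes $\sigma\wedge B$, contrary to the consistency of $Z+\sigma$. So $A$ is the least worm refuted by $\isig N+\chi$.
\end{proof}

In particular, the full graded algebras of the consistent $\Sigma_1$-unsound extensions of $\pa$ correspond one-to-one to the ordinals from $1$ up to and including $\varepsilon_0$.

\subsection{Each of these algebras is universal for its height}

A $\glp_N$-algebra $\A$ is \emph{r.e.} if it is generated by values of the variables $x_0,x_1,\ldots$ in such a way that the set $\Theta$ of formulas with value $1$ is r.e. A $\glp_\omega$-algebra is \emph{stratified} if for each element $a$ there is an $n$ with $a\leq[n]a$. By $\Sigma_{n+1}$-completeness, every $\M_\omega(T)$ is stratified.

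Let $\A$ be r.e., and stratified if $N=\omega$. After renumbering the generators and filling the gaps with $1$, we may assume
\begin{equation}\label{eq:sort}
x_k\leq[n]x_k\quad\mbox{and}\quad\neg x_k\leq[n]\neg x_k\qquad\mbox{whenever }k<n<N.
\end{equation}
For finite $N$ we simply start the numbering at $N$. For $N=\omega$ we search effectively for a large enough index for each generator.

We take $h$ and $\eta$ from the height of $\A$ and assign all variables to player $1$. The next lemma lets the algebra take the place of the theory $T_1$.

\begin{lemma}\label{lem:modal}
Let $L$ be an opening in which all formulas owned by player $1$ belong to $\Theta$.
\begin{enumerate}
\item\label{it:m1} If $L$ is safe for player $0$, then all formulas of $L$ belong to $\Theta$.
\item\label{it:m2} $L$ is safe for player $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a position in round $n$ \emph{fits} an ultrafilter $w$ of $\A$ if the following hold: $[k]\phi\in w$ for each entry $(k,\phi,c)$; each $[k]\phi\in F(L)$ that lies in $w$ and has $k<n$ has an entry $(k,\phi,c)$; and the values of $x_0,\ldots,x_{n-1}$ agree with $w$. In a final position that fits $w$, a formula of $F(L)$ is true iff it lies in $w$.

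\medskip\noindent\emph{Claim.} Let $c\geq0$ and let $P$ fit $w$. If $U_0(P)\geq c$ or $W_0(P)\geq c$, then $P$ extends to a final position that fits $w$ and has payoff at least $c$ for player $0$.

\medskip
We use backward induction on $P$, for all $w$ at once, treating $U_0$ before $W_0$. Final positions are clear, so let $P$ be non-final and in round $n$.

Suppose $U_0(P)\geq c$. If some $[n]\psi\in F(L)$ lies in $w$ and has no entry, let player $1$ assert $\psi$. Otherwise close the round with the value of $x_n$ in $w$. As $[h]\eta=1$, the new position fits $w$ in either case. It has $W_0\geq c$, so the induction hypothesis applies.

Suppose $W_0(P)\geq c$, and take $Q$ with $P\leq_0Q$ and $U_0(Q)\geq c$. It suffices to show that $Q$ fits $w$. If it does not, then $[n]\psi\notin w$, where $\psi$ is the conjunction of the newly asserted formulas. By L\"ob's axiom there is an ultrafilter $w'\supseteq\{a\mid[n]a\in w\}$ that contains $[n]\psi\wedge\neg\psi$. By \eqref{eq:sort} and the axioms of $\glp_N$, the position $Q$ fits $w'$, and all formulas in the record of $P$ lie in $w'$. So the first entry of $Q$ whose formula is not in $w'$ is owned by player $0$. This contradicts the claim for $U_0(Q)$ and $w'$. The claim is proved.

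For item \ref{it:m1}, let $\psi$ be the conjunction of the formulas of $L$. If $\psi\neq1$, then by L\"ob's rule some ultrafilter $w$ contains $[0]\psi\wedge\neg\psi$. The initial position fits $w$, and the first formula of $L$ outside $w$ is owned by player $0$. This contradicts the claim with $c=0$.

For item \ref{it:m2}, suppose $W_1(L)=-1$. Then $W_0(L)=1$ by Lemma \ref{lem:det}. By item \ref{it:m1}, the initial position fits every ultrafilter $w$. The claim gives a final position that fits $w$ and has a first false entry $(n,\phi,1)$, which is not in $L$. So $[n]\phi\wedge\neg\phi\in w$, and $\eta\in w$ if $n\geq h$. Since $w$ was arbitrary, this contradicts Lemma \ref{lem:height}.
\end{proof}

For $N=1$, the following theorem is due to Shavrukov (\cite{Sh93b}).

\begin{theorem}\label{thm:embed}
Let $T$ be $\Sigma_1$-unsound. An r.e.\ $\glp_N$-algebra embeds into $\M_N(T)$ iff it has the same height as $T$ and, in case $N=\omega$, is stratified.
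\end{theorem}

\begin{proof}
Both conditions pass to subalgebras, so they are necessary. For the converse, let $\A$ and $\Theta$ be as above. Put $T_0:=T$, and let $\pi$ be a true $\Pi_1$ sentence that $T$ refutes.

We run the construction of Subsection \ref{sec:absorb} for $i=0$ only, with all variables owned by player $1$. The entries $(0,\phi,1)$ of the lists $L_t$ are now supplied by a primitive recursive enumeration of $\Theta$. Since $T\vdash\Split$, we omit the disjuncts of $f_0$ that begin with $\neg\Split$. For $i=0$, the theory $T_1$ was used only in Lemma \ref{lem:basic}.\ref{it:a} and in the cases that assume $\neg\Split$. So Lemmas \ref{lem:common}, \ref{lem:box} and \ref{lem:safe} remain valid for $i=0$.

By Lemmas \ref{lem:safe} and \ref{lem:modal}.\ref{it:m2}, no standard number is critical. If $\phi\in\Theta$, then $T\vdash f_0(\phi)$ by Lemma \ref{lem:common}. If $T\vdash f_0(\phi)$, then $\phi$ occurs in some $L_t$, which is safe for player $0$, so $\phi\in\Theta$ by Lemma \ref{lem:modal}.\ref{it:m1}. Together with Lemma \ref{lem:box}, this shows that $f_0$ induces an embedding.
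\end{proof}

\begin{corollary}
Every stratified r.e.\ $\glp_\omega$-algebra embeds into the graded provability algebra of a finite extension of $\pa$.
\end{corollary}

Our results do not classify the algebras of all theories. For arbitrary $\Sigma_1$-sound theories we have the sufficient conditions of Theorem \ref{thm:absorb} and Proposition \ref{prop:high} and, in the sound case, the necessary condition of Theorem \ref{thm:rigid}, but no exact criterion. We also leave open what happens below $\isig N$, where the $n$-proofs of finitely many sentences need no longer appear in a definite order.

\end{document}
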